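\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[all]{xy}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{defin}[mydef]{Definition}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{theo}[mydef]{Theorem}
\newtheorem{fact}[mydef]{Fact}
\newtheorem{remark}[mydef]{Remark}

\newcommand{\colim}{\operatorname{colim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\nf}{\mathrel{\downarrow}}

\title{Induced stable independence from a single chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, direct proof of the theorem of Lieberman, Rosick\'y and Vasey that a continuous weakly stable independence notion on an accessible category is stable as soon as an accessibly embedded cofinal full subcategory has a stable independence notion. The proof uses neither the canonicity theorem, nor saturated objects, nor filtrations. It also removes the hypothesis that all morphisms are monomorphisms.
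\end{abstract}

\subjclass{Primary: 03C45. Secondary: 03C48, 18C35.}
\keywords{Stable independence, accessible categories, local character, nonsplitting}

\maketitle

\section{Introduction}

The subject of this note is the accessibility axiom for stable independence. In the formulation of \cite{forking}, an independence notion on a category $\ck$ is a class of commutative squares, which play the part of the nonforking amalgams of model theory. Most of the axioms are diagrammatic, and in algebraic examples they follow from properties of pushouts, as does continuity, that is, closure under directed colimits \cite{cellular}. The remaining axiom asks that the independent squares be the morphisms of an accessible category. It contains the local character of nonforking, and it is usually the hard one to check.

The central result of Lieberman, Rosick\'y and Vasey's paper \cite{induced}, their Theorem~2.7, says that a continuous notion satisfying the diagrammatic axioms is accessible whenever a suitable cofinal subcategory $\cl$ has some stable independence notion. They use it to find stable independence in many categories of groups and modules. Their proof, which is the only one we know of, first identifies the two notions on $\cl$ by the canonicity theorem \cite[A.6]{cellular}. It then shows that the morphisms approximable by small ones are closed under composition and left cancellation, and reaches all morphisms by embedding into saturated objects \cite{saturation} and by an induction on presentability rank. That induction rests on the theory of sizes and filtrations from \cite{beke-rosicky} and \cite{filtrations}. (The accessibility theorem in Kamsma and Rosick\'y's later work on lifting \cite[\S3]{lifting} runs in the opposite direction, from the codomain of a functor to its domain.)

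We prove the theorem with one chain, at one cardinal, and without any of these tools. In model-theoretic language, the idea is as follows. If accessibility fails, there is a long chain of small extensions $M_i\to N_i$ in which each $N_i$ forks with $M_{i+1}$ over $M_i$. We extend the $M_i$ freely to a chain $(R_i)$ whose union lies in $\cl$, and we place in $R_{i+1}$ a \emph{second copy} of $M_{i+1}$. The copy has the same type over $R_i$ as the original, but is independent from $N_i$ over $M_i$. Stability of $\cl$ gives an index $\delta$ such that the type of $N_\delta$ does not split over $R_\delta$. Then $N_\delta$ cannot tell the copy from the original, so it does not fork with the original either. The second copy is what replaces canonicity. The argument never requires morphisms to be monomorphisms, so Theorem~\ref{main} is more general than the result of \cite{induced}. We do not revisit that paper's separate theorem on higher-dimensional independence.

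Several ingredients are borrowed. The chain $(R_i)$, without the second copies, is modelled on step (iii) of the proof in \cite{induced}, and interleaving arguments like ours occur in its steps (i) and (ii). Deducing local character from the absence of long forking chains goes back to Shelah \cite{shelah}; for local character along chains in a categorical setting, see \cite[4.15, 4.16]{kamsma}. That uniqueness implies nonsplitting is a familiar observation, used for instance in the canonicity proof of \cite{bgkv}.

The reader is assumed to know the basics of accessible categories \cite{adamek-rosicky}, \cite{makkai-pare}. Everything that we quote rather than prove is collected in Fact~\ref{facts}.

\section{Lifting from a cofinal subcategory}

We start with the definitions, which are those of \cite{forking} and \cite{induced}. Given a class $\nf$ of commutative squares, called \emph{independent}, we write $b\nf_A c$ to say that
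$$
\xymatrix{B\ar[r]^b & D\\ A\ar[u]\ar[r] & C\ar[u]_c}
$$
belongs to it. The span $B\leftarrow A\to C$ will be clear from the context.

\begin{defin}
A class $\nf$ of commutative squares in $\ck$ is a \emph{weakly stable independence notion} if it has the following properties.
\begin{enumerate}
\item Invariance: for any $e:D\to D'$, we have $b\nf_A c$ if and only if $eb\nf_A ec$.
\item Symmetry: $b\nf_A c$ implies $c\nf_A b$.
\item Transitivity: horizontal and vertical pastings of independent squares are independent.
\item Existence: every span has an independent completion.
\item Uniqueness: if $b\nf_A c$ and $b'\nf_A c'$ complete the same span, there are $s$ and $t$ with $sb=tb'$ and $sc=tc'$.
\end{enumerate}
\end{defin}

(By existence, any span can be amalgamated, so the relation between completions that appears in (5) is already transitive.) The independent squares are the morphisms of a subcategory $\ck_\downarrow$ of the arrow category $\ck^2$. It contains all objects and, by Lemma~\ref{basic}(1) below, all isomorphisms.

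\begin{defin}
Let $\nf$ be weakly stable, and let $\lambda$ be a regular cardinal.
\begin{enumerate}
\item $\nf$ is \emph{$\lambda$-continuous} if $\ck_\downarrow$ is closed under $\lambda$-directed colimits in $\ck^2$. As in \cite{cellular} and \cite{induced}, this means that $\ck$ has $\lambda$-directed colimits, and that the componentwise colimit of a $\lambda$-directed diagram in $\ck_\downarrow$ is also its colimit in $\ck_\downarrow$.
\item $\nf$ is \emph{stable} if $\ck_\downarrow$ is accessible.
\end{enumerate}
\end{defin}

A full subcategory $\cl$ of $\ck$ is \emph{cofinal} if every object of $\ck$ has a morphism to an object of $\cl$, and \emph{accessibly embedded} if it is closed under $\lambda$-directed colimits for some $\lambda$. A chain is \emph{smooth} if it is a colimit at each limit stage. As usual, we treat $\lambda$-filtered and $\lambda$-directed colimits interchangeably \cite[1.5, 1.21]{adamek-rosicky}.

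\begin{fact}\label{facts} \
\begin{enumerate}
\item If $\ck$ is accessible, so is $\ck^2$ \cite[Exercise 2.c]{adamek-rosicky}.
\item In a $\kappa$-accessible category, the $\kappa$-presentable objects form a set up to isomorphism, and are closed under existing colimits of size less than $\kappa$. The canonical diagram of all $\kappa$-presentable objects over a given object is $\kappa$-filtered, and has that object as its colimit \cite[1.16, 2.2, 2.8]{adamek-rosicky}.
\item Given finitely many accessible functors, there are arbitrarily large regular $\kappa$ such that their domains and codomains are $\kappa$-accessible and the functors preserve $\kappa$-presentable objects \cite[2.19]{adamek-rosicky}, \cite[2.4.9]{makkai-pare}.
\item A stable independence notion is $\lambda$-continuous for some $\lambda$ \cite[3.26, 3.27]{forking}.
\end{enumerate}
\end{fact}

We need three elementary consequences of the axioms. The first two are \cite[3.12, 3.20, 3.21]{forking}, and we include the short proofs.

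\begin{lemma}\label{basic}
Let $\nf$ be weakly stable, and let $(b,c)$ be a completion of a span $B\leftarrow A\to C$.
\begin{enumerate}
\item If one leg of the span is an isomorphism, then $b\nf_A c$.
\item Monotonicity: if $b\nf_A c$ and $A\to C$ factors through $x:C'\to C$, then $b\nf_A cx$. By invariance, this gives \emph{cancellation}: if a composite $f\to f'\to f''$ in $\ck^2$ is independent, so is $f\to f'$.
\item Suppose that $\nf$ is $\aleph_0$-continuous and that $(x_j:C_j\to C)$ is a filtered colimit of objects under $A$. If $b\nf_A cx_j$ for all $j$, then $b\nf_A c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Say $A\to B$ is invertible. Then every completion $(b,c)$ arises from the completion $(B\cong A\to C,\ \id_C)$ by composing with $c$. By invariance, either all completions are independent or none is. Now apply existence.

(2) Complete $B\leftarrow A\to C'$ to an independent square with vertex $D'$, and then complete $D'\leftarrow C'\to C$ to an independent square. Pasting gives a completion $(b',c')$ of $B\leftarrow A\to C$ with $b'\nf_A c'$, and $b'\nf_A c'x$ holds by invariance. Uniqueness gives $sb=tb'$ and $sc=tc'$, so $b\nf_A cx$ by invariance.

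(3) By (1), the arrows $A\to C_j$ form a diagram in $\ck_\downarrow$, and by continuity its colimit there is $A\to C$. The given squares form a cocone in $\ck_\downarrow$ with vertex $b$. The morphism that it induces is the square in question.
\end{proof}

We can now prove \cite[Theorem 2.7]{induced}, without its assumption that the morphisms of $\ck$ are monomorphisms.

\begin{theo}\label{main}
Let $\cl$ be an accessibly embedded cofinal full subcategory of an accessible category $\ck$. Suppose that:
\begin{enumerate}
\item $\ck$ has an $\aleph_0$-continuous weakly stable independence notion $\nf$.
\item $\cl$ has a stable independence notion $\nf'$.
\end{enumerate}
Then $\nf$ is a stable independence notion on $\ck$.
\end{theo}

\begin{proof}
The word ``independent'' refers to $\nf$, and $\cl_\downarrow$ is the category formed from $\nf'$. By Fact~\ref{facts}(4), there is a regular $\mu$ such that $\nf'$ is $\mu$-continuous and $\cl$ is closed under $\mu$-directed colimits in $\ck$. The inclusion $\cl_\downarrow\to\ck^2$ then preserves $\mu$-directed colimits. Choose $\kappa>\mu$ by applying Fact~\ref{facts}(3) to this inclusion and to the domain and codomain functors $\ck^2\to\ck$. Call $\kappa$-presentable objects \emph{small}. We will establish two claims.
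\begin{itemize}
\item[(i)] In every smooth chain $(f_i)_{i<\kappa}$ of small objects of $\ck^2$, some link $f_\delta\to f_{\delta+1}$ is independent.
\item[(ii)] Every morphism $f_0\to f$ in $\ck^2$ with $f_0$ small factors as $f_0\to f'\to f$, with $f'$ small and $f'\to f$ independent.
\end{itemize}

Let us first see that (ii) makes $\ck_\downarrow$ a $\kappa$-accessible category. By continuity, it has directed colimits, computed as in $\ck^2$. A small object of $\ck^2$ remains small in $\ck_\downarrow$, because its factorizations through the stages of such a colimit are independent by cancellation. Finally, consider the canonical diagram of small objects over some $f\in\ck^2$. By (ii), the independent $f'\to f$ span a cofinal, $\kappa$-filtered full subdiagram, and by cancellation this subdiagram lies in $\ck_\downarrow$. So $f$ is a $\kappa$-filtered colimit of small objects in $\ck_\downarrow$, as required. It remains to prove the claims.

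\medskip
\noindent{\bf (i)} Write $f_i:M_i\to N_i$, let $M_\kappa\to N_\kappa$ be the colimit of the chain, and let $n_i:N_i\to N_\kappa$ be the coprojections. We build a smooth chain $(h_i:M_i\to R_i)_{i\le\kappa}$ in $\ck_\downarrow$ whose domains form the given chain $(M_i)$. Start with $h_0=\id$, and take colimits at limit stages, using continuity. Given $h_i$, apply existence twice to obtain independent squares
$$
\xymatrix@C=3pc{
M_{i+1}\ar[r] & X_i\ar[r]^{u_i} & R_{i+1}\\
M_i\ar[u]\ar[r]_{h_i} & R_i\ar[u]^{x_i}\ar[r]_{x_i} & X_i\ar[u]_{v_i}
}
$$
By cofinality and invariance, we may choose $X_i$, and then $R_{i+1}$, in $\cl$. Let $h_{i+1}$ be the top row, and let the link $R_i\to R_{i+1}$ be $u_ix_i=v_ix_i$. Then $h_i\to h_{i+1}$ is the left square followed by $u_i$, so it is independent.

The object $R_\kappa$ lies in $\cl$, being the colimit of the $R_{i+1}$. Complete the span $N_\kappa\leftarrow M_\kappa\to R_\kappa$ to an independent square with vertex $S\in\cl$. For each $i<\kappa$, we now have a row of three independent squares, the first being the rectangle above:
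$$
\xymatrix@C=3pc{
X_i\ar[r]^{v_i} & R_{i+1}\ar[r] & R_\kappa\ar[r]^g & S\\
M_i\ar[u]^{x_ih_i}\ar[r] & M_{i+1}\ar[u]_{h_{i+1}}\ar[r] & M_\kappa\ar[u]_{h_\kappa}\ar[r] & N_\kappa\ar[u]_e
}
$$
Let $\bar v_i:X_i\to S$ be the top row, and let $\bar u_i$ be the same composite with $u_i$ in place of $v_i$. Transitivity gives $\bar v_i\nf_{M_i}e$. Since $M_i\to N_\kappa$ factors through $n_i$, monotonicity gives
\begin{equation}\label{copy}
\bar v_i\nf_{M_i}en_i\qquad\text{for all } i<\kappa.
\end{equation}
Our aim is to replace $\bar v_i$ by $\bar u_i$ for one value of $i$.

To this end we find $\delta<\kappa$ and a square in $\cl$
\begin{equation}\label{base}
\vcenter{\xymatrix{P\ar[r]^p & S\\ B\ar[u]\ar[r] & R_\kappa\ar[u]_g}}
\qquad\text{with } p\nf'_B g,
\end{equation}
such that $en_\delta$ factors through $p$, and $B\to R_\kappa$ factors through $R_\delta\to R_\kappa$. Write $g$ as a $\kappa$-directed colimit in $\cl_\downarrow$ of small objects $g_j:B_j\to P_j$. In $\ck$ we then have $\kappa$-directed colimits $S=\colim_j P_j$ and $R_\kappa=\colim_{i<\kappa}R_i$, and the $N_i$ and $B_j$ are small. So we can choose, by recursion on $\alpha<\mu$, strictly increasing ordinals $i_\alpha<\kappa$, increasing indices $j_\alpha$, and factorizations
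$$
N_{i_\alpha}\to P_{j_\alpha}\ \text{ of }\ en_{i_\alpha},
\qquad\quad
B_{j_\alpha}\to R_{i_{\alpha+1}}\ \text{ of }\ B_{j_\alpha}\to R_\kappa,
$$
both natural in $\alpha$. Indeed, naturality at stage $\alpha$ consists of fewer than $\kappa$ equations between morphisms with small domains. These hold after passing to $S$ (respectively $R_\kappa$), hence already once $j_\alpha$ (respectively $i_{\alpha+1}$) is large enough. Put $\delta=\sup_\alpha i_\alpha<\kappa$, and let $B\to P$ be the colimit of the $\mu$-chain $(g_{j_\alpha})$ in $\cl_\downarrow$. Its induced morphism to $g$ is the square \eqref{base}. This colimit is also a colimit in $\ck^2$, and $N_\delta=\colim_\alpha N_{i_\alpha}$, so the chosen factorizations induce the required ones.

Now $u_\delta$ and $v_\delta$ agree on $R_\delta$. Hence $B\to R_\kappa$ factors, by one and the same morphism $B\to R_\delta\to X_\delta$, through both of the resulting morphisms $X_\delta\to R_\kappa$. Since $\cl$ is full, we may apply monotonicity of $\nf'$ to \eqref{base}, and we get two completions of the span $P\leftarrow B\to X_\delta$ in $\cl$ with
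$$
p\nf'_B\bar u_\delta\qquad\text{and}\qquad p\nf'_B\bar v_\delta.
$$
Uniqueness for $\nf'$ provides $s$ and $t$ with $s\bar u_\delta=t\bar v_\delta$ and $sp=tp$, whence also $sen_\delta=ten_\delta$. By invariance of $\nf$, we may compose \eqref{copy} with $t$ and then remove $s$, obtaining
$$
\bar u_\delta\nf_{M_\delta}en_\delta.
$$
The restriction of $\bar u_\delta$ along $M_{\delta+1}\to X_\delta$ is the composite of $h_{\delta+1}$ with $R_{\delta+1}\to S$, which equals $en_{\delta+1}f_{\delta+1}$. So monotonicity gives $en_{\delta+1}f_{\delta+1}\nf_{M_\delta}en_\delta$. Removing $en_{\delta+1}$ by invariance, we conclude that $f_\delta\to f_{\delta+1}$ is independent.

\medskip
\noindent{\bf (ii)} Suppose that $f_0\to f$ has no such factorization, where $f:M\to N$. We extend $f_0$ to a smooth chain $(f_i:M_i\to N_i)_{i<\kappa}$ of small objects over $f$ with no independent link, contradicting (i). At limit stages take colimits, which are small by Fact~\ref{facts}(2). Suppose that $f_i\to f$ has been defined. By assumption it is not independent. The factorizations $f_i\to f'\to f$ through small arrows $f':M'\to N'$ form a filtered diagram with colimit $f$, as they are a coslice of the canonical diagram. In particular, $M$ is the filtered colimit of the objects $M'$ under $M_i$. By Lemma~\ref{basic}(3), there is one such $f'$ for which $N_i\to N$ and $M'\to N$ are not independent over $M_i$. Both morphisms factor through $N'\to N$, so $f_i\to f'$ is not independent, by invariance. Take $f_{i+1}=f'$.
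\end{proof}

\begin{remark}
The proof never compares $\nf$ with $\nf'$. The only information that passes from one to the other is the pair of morphisms $s,t$, and this is why no canonicity theorem is needed. When all morphisms are monomorphisms, as in \cite{induced}, the naturality of the factorizations chosen in (i) is automatic. Nothing else in the argument changes.
\end{remark}

\begin{thebibliography}{BGKV16}

\bibitem[AR94]{adamek-rosicky}
J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Series 189, Cambridge University Press, 1994.

\bibitem[BGKV16]{bgkv}
W.~Boney, R.~Grossberg, A.~Kolesnikov and S.~Vasey, \emph{Canonical forking in AECs}, Ann. Pure Appl. Logic 167 (2016), 590--613.

\bibitem[BR12]{beke-rosicky}
T.~Beke and J.~Rosick\'y, \emph{Abstract elementary classes and accessible categories}, Ann. Pure Appl. Logic 163 (2012), 2008--2017.

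\bibitem[Kam21]{kamsma}
M.~Kamsma, \emph{NSOP$_1$-like independence in AECats}, arXiv:2110.13667.

\bibitem[KR24]{lifting}
M.~Kamsma and J.~Rosick\'y, \emph{Lifting independence along functors}, arXiv:2411.14813.

\bibitem[LRV19]{forking}
M.~Lieberman, J.~Rosick\'y and S.~Vasey, \emph{Forking independence from the categorical point of view}, Adv. Math. 346 (2019), 719--772.

\bibitem[LRV20a]{induced}
M.~Lieberman, J.~Rosick\'y and S.~Vasey, \emph{Induced and higher-dimensional stable independence}, arXiv:2011.13962.

\bibitem[LRV20b]{filtrations}
M.~Lieberman, J.~Rosick\'y and S.~Vasey, \emph{Sizes and filtrations in accessible categories}, Israel J. Math. 238 (2020), 243--278.

\bibitem[LRV23]{cellular}
M.~Lieberman, J.~Rosick\'y and S.~Vasey, \emph{Cellular categories and stable independence}, J. Symb. Log. 88 (2023), 811--834.

\bibitem[MP89]{makkai-pare}
M.~Makkai and R.~Par\'e, \emph{Accessible categories: the foundations of categorical model theory}, Contemporary Mathematics 104, American Mathematical Society, 1989.

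\bibitem[Ros97]{saturation}
J.~Rosick\'y, \emph{Accessible categories, saturation and categoricity}, J. Symb. Log. 62 (1997), 891--901.

\bibitem[She90]{shelah}
S.~Shelah, \emph{Classification theory and the number of non-isomorphic models}, 2nd ed., North-Holland, 1990.

\end{thebibliography}

\end{document}
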